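\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ene}{\mathcal E}
\newcommand{\Reff}{\mathrm{Reff}}
\newcommand{\Ceff}{\mathrm{Ceff}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sz}[1]{\|#1\|_0}

\title{Network Design for $s$-$t$ Effective Resistance:\\ The Integrality Gap and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of selecting at most $k$ edges of an undirected graph so that the effective resistance between two given vertices is as small as possible. Chan, Lau, Schild, Wong and Zhou gave an $8$-approximation algorithm and conjectured that the natural convex relaxation has integrality gap exactly two.

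We prove this conjecture with an augmenting path algorithm. We then go below the integrality gap and obtain a deterministic $(10/9+\eps)$-approximation algorithm for all graphs and all budgets. One of its ingredients is an approximation scheme for budgets within a constant factor of the $s$-$t$ distance. On the negative side, unless $\mathrm P=\mathrm{NP}$, the problem has no approximation scheme in general, and its weighted version has no constant factor approximation. The last result answers another question of Chan et al.
\end{abstract}

\section{Introduction}

The effective resistance between two vertices is small when they are joined by many short paths. As a requirement in network design, it therefore lies between distance and edge connectivity. Chan, Lau, Schild, Wong and Zhou~\cite{CLSWZ} introduced the basic problem of this kind.

\begin{definition}[$s$-$t$ effective resistance network design~\cite{CLSWZ}]
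Given an undirected graph $G=(V,E)$ of unit resistors, distinct vertices $s,t$ and an integer $k$, minimize $\Reff_H(s,t)$ over the subgraphs $H$ with at most $k$ edges.
\end{definition}

Let $d$ be the distance between $s$ and $t$. We always assume $k\ge d$, since otherwise $s$ and $t$ cannot be connected. We write $\opt$ for the optimal value. We write $\cp$ for the value of the convex relaxation in which edges may be bought fractionally (Section~\ref{ss:convex}).

Chan et al.\ proved that the problem is NP-hard and that $\opt\le 8\,\cp$, with a matching approximation algorithm. They remarked, omitting the proof, that the ratio of their algorithm is below $5$. For $k\ge 2d/\eps^{10}$ they obtained the ratio $2+O(\eps)$. To our knowledge these are the best previous guarantees. They also showed that the integrality gap is at least two, and conjectured that it equals two.

\subsection{Main Results}

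Our first result proves the conjecture. The algorithm does not need to solve the relaxation.

\begin{theorem}\label{t:gap}
There is a deterministic $O(k|V||E|)$ time algorithm that finds a subgraph $H$ with at most $k$ edges and
\[
\Reff_H(s,t)\le \min\Big\{2,\ \tfrac98\big(1+\sqrt{d/k}\big)^2\Big\}\cdot\cp .
\]
In particular, the integrality gap of the convex relaxation is exactly two.
\end{theorem}

The factor two is a limit of the relaxation only. Our main theorem gives a much better ratio, with no assumption on the budget.

\begin{theorem}\label{t:main}
For every fixed $\eps>0$, the $s$-$t$ effective resistance network design problem has a deterministic polynomial time $(10/9+\eps)$-approximation algorithm.
\end{theorem}

By Theorem~\ref{t:gap}, the relaxation is weak only when $k/d$ is small. Those instances can be solved almost exactly.

\begin{theorem}\label{t:ptas}
For all $\Lambda\ge1$ and $\eps\in(0,1]$, there is a deterministic $(1+\eps)$-approximation algorithm for instances with $k\le\Lambda d$, with running time $|E|^{\mathrm{poly}(\Lambda/\eps)}$.
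\end{theorem}

\subsection{Other Results}

Theorem~\ref{t:main} also applies to the dual problem of using the fewest edges subject to $\Reff_H(s,t)\le R$. Trying each $k$ gives a subgraph with at most the optimal number of edges and resistance at most $(10/9+\eps)R$. The bicriteria algorithm of~\cite{CLSWZ} loses a factor $2$ in the edges and $4$ in the resistance.

We prove two hardness results. The first shows that $10/9$ cannot be replaced by $1$.

\begin{theorem}\label{t:apx}
There is a constant $\eps_0>0$ such that approximating the $s$-$t$ effective resistance network design problem within $1+\eps_0$ is NP-hard.
\end{theorem}

In the \emph{weighted} problem, edge $e$ has a cost $c_e\ge0$ and a resistance $r_e\ge0$, and $k$ bounds the total cost. Chan et al.\ proved hardness within $2-\eps$ under the small-set expansion conjecture, and asked whether a constant factor is achievable. The answer is no, even if the budget may be exceeded by a constant factor.

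\begin{theorem}\label{t:weighted}
For every constant $\gamma\ge1$, it is NP-hard to distinguish weighted instances in which some subgraph of cost at most $k$ has $\Reff_H(s,t)\le1$ from those in which every subgraph of cost at most $\gamma k$ has $\Reff_H(s,t)>\gamma$. This holds even when all costs equal one.
\end{theorem}

\subsection{Related Work}

Besides the results above, Chan et al.~\cite{CLSWZ} solved the problem exactly on series-parallel graphs. Chan's thesis~\cite{Cha18} proposed a greedy algorithm that adds one path at a time, and conjectured that its ratio is at most $3.95$.

Convex programs for effective resistance were studied by Ghosh, Boyd and Saberi~\cite{GBS08}. Lau and Zhou~\cite{LZ20} handle costs and many terminal pairs by spectral rounding, which is suited to solutions with $\Omega(|V|)$ edges. Yalamanchili and Bhaskara~\cite{YB26} give bicriteria algorithms for adding a few new edges to reduce the average or maximum resistance.

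For the analogous problem with capacities in place of conductances, Chakrabarty, Krishnaswamy, Li and Narayanan~\cite{CKLN13} proved that the undirected single pair case is as hard as Label Cover. Our proof of Theorem~\ref{t:weighted}, which substitutes a Label Cover network into itself, is modelled on their approach.

\subsection{Techniques}

The algorithm of~\cite{CLSWZ} builds its solution from $T$ paths that carry equal current. We keep this idea, but optimize the paths jointly instead of sampling them independently. That is, we look for an integral flow of value $T$ with small energy and small support.

The key observation is that the function $j^2+2\cdot\mathbf 1[j\ne0]$ is convex on the integers, although it is not convex on the reals. So the energy plus twice the size of the support can be minimized by shortest augmenting paths. We augment until the budget runs out, and compare the result with the relaxation edge by edge. This proves Theorem~\ref{t:gap}. To improve $9/8$ to $10/9$ we compute a second flow, of value about $3T/4$. It is fitted to the budget by the gasoline argument that Berger, Bonifaci, Grandoni and Sch\"afer~\cite{BBGS11} used for budgeted matchings.

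When $k/d$ is bounded, a constant $T$ suffices, and we find the best flow of value $T$ exactly. An optimal flow visits only $O(r)$ vertices of any ball of radius $r$. We use this to cut it recursively into pieces that have a constant number of boundary edges and are described by a constant number of balls. Dynamic programming over such hierarchies is familiar from the work of Arora~\cite{Aro98} and Talwar~\cite{Tal04}, and distance functions are used to separate shortest paths in~\cite{Loc21,BNRZ21}. Here the graph is arbitrary and the hierarchy depends on the unknown optimum. The main work is to keep the descriptions short, so that all possible pieces can be enumerated.

\subsection{Organization}

Section~\ref{s:prelim} collects standard facts. Section~\ref{s:augment} proves Theorem~\ref{t:gap} and treats large budgets. Section~\ref{s:dp} proves Theorems~\ref{t:ptas} and~\ref{t:main}. Section~\ref{s:hard} contains the hardness proofs.

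\section{Preliminaries}\label{s:prelim}

\subsection{Graphs and Flows}

Let $n=|V|$ and $m=|E|$. We may assume that $G$ is connected and $k\le m$. Distances are measured in $G$, and $B(v,r)=\{u:\dist(v,u)\le r\}$ for real $r\ge 0$.

Each edge gives two opposite arcs. A \emph{flow} $F$ assigns real numbers to the arcs with $F(uv)=-F(vu)$. We put $F_e=|F(uv)|$ for $e=uv$. The net outflow at $v$ is $\partial F(v)$, and $\sz F$ is the number of edges in the support $\supp(F)$. An \emph{$s$-$t$ flow} of value $\val(F)$ satisfies $\partial F=\val(F)(\chi_s-\chi_t)$, where $\chi_v$ is the indicator vector of $v$. A \emph{$T$-flow} is an \emph{integral} $s$-$t$ flow of value $T$. For a directed path or cycle $P$, the flow $\chi_P$ sends one unit along $P$.

The next three facts are standard; see~\cite{AMO93}.

\begin{fact}[Decomposition]\label{f:decomp}
An integral flow $F$ is a sum of unit flows on simple paths and cycles that use only arcs with $F(uv)>0$. Each path leads from a vertex with $\partial F>0$ to a vertex with $\partial F<0$. Deleting terms of this sum does not increase any $F_e$. A real flow is a nonnegative combination of such paths and cycles.
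\end{fact}

In particular, an $s$-$t$ flow of value $T\ge0$ has $\sum_eF_e\ge Td$.

\begin{fact}[Integrality]\label{f:round}
An $s$-$t$ flow $g$ of integer value $T$ is a convex combination of $T$-flows $F$ with $\lfloor g(uv)\rfloor\le F(uv)\le\lceil g(uv)\rceil$ on all arcs. Hence, if $h$ is linear between consecutive integers, some $T$-flow $F$ has $\supp(F)\subseteq\supp(g)$ and $\sum_eh(F_e)\le\sum_eh(g_e)$.
\end{fact}

\begin{fact}[Shortest augmenting paths]\label{f:ssp}
Let $h$ be even and convex, and let $F$ minimize $\sum_eh(F_e)$ among $T$-flows. Give arc $uv$ the length $h(F(uv)+1)-h(F(uv))$. Then there is no negative cycle, and for a shortest $s$-$t$ path $Q$ the flow $F+\chi_Q$ is a minimizer among $(T+1)$-flows.
\end{fact}

\subsection{Energy and Effective Resistance}

The energy of a flow is $\ene(F)=\sum_er_eF_e^2$. We have $r_e=1$ everywhere except in Section~\ref{ss:weighted}. The effective conductance is $\Ceff_H=1/\Reff_H(s,t)$, which is zero if $H$ does not connect $s$ and $t$. We use two classical principles; see~\cite{LP16}.

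\begin{fact}[Thomson]\label{f:thomson}
The least energy of an $s$-$t$ flow of value $T\neq0$ in $H$ is $T^2\,\Reff_H(s,t)$.
\end{fact}

\begin{fact}[Dirichlet]\label{f:dirichlet}
$\Ceff_H$ is the minimum of $\sum_{uv\in H,\,r_{uv}>0}(\varphi(u)-\varphi(v))^2/r_{uv}$ over the potentials $\varphi$ with $\varphi(s)=1$ and $\varphi(t)=0$ that agree on the two ends of each zero resistance edge of $H$.
\end{fact}

\section{Augmenting Path Algorithm}\label{s:augment}

We relate the relaxation to a convex cost flow problem in Section~\ref{ss:convex}, and state the algorithm in Section~\ref{ss:alg}. Section~\ref{ss:two} proves Theorem~\ref{t:gap}, and Section~\ref{ss:large} improves the ratio for large budgets.

\subsection{Convex Programming Relaxation}\label{ss:convex}

The relaxation of~\cite{CLSWZ} minimizes the effective resistance over conductances $x\in[0,1]^E$ of total at most $k$. By Thomson's principle its value is
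\begin{equation}\label{eq:cp}
\cp=\min\Big\{\sum_{e:\,x_e>0}\frac{f_e^2}{x_e}\ :\ x\in[0,1]^E,\ \sum_ex_e\le k,\ f\text{ a unit $s$-$t$ flow on }\{e:x_e>0\}\Big\}.
\end{equation}
Since $\sum_ef_e\ge d$, the Cauchy--Schwarz inequality gives a bound also found in~\cite{CLSWZ}:
\begin{equation}\label{eq:lb}
\opt\ge\cp\ge d^2/k .
\end{equation}
Their integrality gap example consists of two disjoint $s$-$t$ paths of length $d$. With $k=2d-1$ it has $\opt=d$, while $x_e=k/(2d)$ gives $\cp=d^2/k$. The ratio is $2-1/d$.

Let $q(z)$ be the function that equals $z^2$ at the integers and is linear in between. It is increasing for $z\ge0$, and $q(z)\le z^2+1/4$. For $0\le\mu\le2$ put
\[
\psi_\mu(z)=q(z)+\mu\min\{|z|,1\}.
\]
The slopes of this even function on $[0,\infty)$ are $1+\mu,3,5,7,\dots$, so it is convex. An integral flow satisfies $\sum_e\psi_\mu(F_e)=\ene(F)+\mu\sz F$. We mostly use $\psi=\psi_2$, for which $\psi(z)\ge3|z|$, with equality when $|z|\le2$. Define
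\[
\Psi(F)=\ene(F)+2\sz F,\qquad L_T=\min\{\Psi(F):F\text{ is a $T$-flow}\}.
\]

\begin{lemma}[Comparison with the Relaxation]\label{l:compare}
For every integer $T\ge1$,
\[
L_T\le T^2\,\cp+\tfrac94k\qquad\text{and}\qquad L_T\le\tfrac98T^2\,\cp+2k .
\]
\end{lemma}

\begin{proof}
Let $(a,b)$ be $(1,\frac94)$ or $(\frac98,2)$. We claim that $\psi(z)\le az^2/x+bx$ for $z\ge0$ and $0<x\le1$. If $z\le2$, the right side is at least $2\sqrt{ab}\,z=3z=\psi(z)$. If $z\ge2$, the right side is decreasing in $x\in(0,1]$, so it is at least $az^2+b\ge z^2+\frac94\ge\psi(z)$.

Take an optimal pair $(x,f)$ in~\eqref{eq:cp}. Fact~\ref{f:round} and the claim give $L_T\le\sum_e\psi(Tf_e)\le aT^2\,\cp+bk$.
\end{proof}

\subsection{The Algorithm}\label{ss:alg}

For an integral flow $F$, define the arc lengths $\ell_F(uv)=\psi(F(uv)+1)-\psi(F(uv))$.

\begin{framed}
\noindent{\bf Augmenting Path Algorithm}
\begin{enumerate}
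\item Let $T=2$ and $F_2=2\chi_P$, where $P$ is an $s$-$t$ path with $d$ edges.
\item If $T=5k$, return $\supp(F_T)$. Otherwise let $Q$ be a shortest $s$-$t$ path under $\ell_{F_T}$, and put $F_{T+1}=F_T+\chi_Q$. If $\sz{F_{T+1}}\le k$, increase $T$ by one and repeat this step.
\item Find a vertex $v\neq t$ on $Q$ such that $F'=F_T+\chi_{Q[s,v]}$ has $\sz{F'}=k$.
\item Find a path $Q'$ from $s$ to $v$ whose arcs all have positive flow in $F'$. Return the support of $F''=F'-\chi_{Q'}$.
\end{enumerate}
\end{framed}

The vertex in Step 3 exists because pushing one unit along one more edge of $Q$ changes the size of the support by at most one. If $v=s$, the path in Step 4 is empty. Otherwise it exists by Fact~\ref{f:decomp}, as $s$ is the only vertex with positive net outflow. Thus $F''$ is a $T$-flow with $\sz{F''}\le k$.

Every $2$-flow $F$ has $\Psi(F)\ge3\sum_eF_e\ge6d=\Psi(F_2)$. So $L_2=6d$, and Fact~\ref{f:ssp} gives $\Psi(F_i)=L_i$ for every computed $F_i$. The running time is that of $O(k)$ Bellman--Ford computations.

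\subsection{Factor Two Approximation}\label{ss:two}

Because Step 3 uses the budget exactly, we gain a term $2k$ that cancels the one in Lemma~\ref{l:compare}.

\begin{lemma}[Energy of the Output]\label{l:energy}
If the algorithm reaches Step 4, then
\[
\ene(F'')\le\tfrac13L_T+\tfrac23L_{T+1}-2k\le L_{T+1}-2k\qquad\text{and}\qquad T>\sqrt{k/d}.
\]
\end{lemma}

\begin{proof}
Let $\pi(u)$ be the distance from $s$ to $u$ under $\ell_{F_T}$. Then
\[
L_{T+1}=L_T+\pi(t),\qquad \ene(F')+2k=\Psi(F')=L_T+\pi(v).
\]

We first show that $\pi(v)\le\pi(t)$. The flow $F_T+\chi_{Q[v,t]}$ has $\Psi$-value $L_T+\pi(t)-\pi(v)$, and $t$ is its only vertex with negative net outflow. Deleting a $v$-$t$ path from its decomposition leaves a $T$-flow and does not increase $\Psi$. Hence $L_T\le L_T+\pi(t)-\pi(v)$. The same argument with $s$ in place of $v$ gives $L_T\le L_{T+1}$.

Next, every arc $uw$ satisfies $\pi(w)-\pi(u)\le\ell_{F'}(uw)$. If its edge is not on $Q[s,v]$, this is the triangle inequality for $\pi$. If $uw$ is an arc of $Q[s,v]$, then $\pi(w)-\pi(u)=\ell_{F_T}(uw)\le\ell_{F'}(uw)$ by convexity, and for the reverse arc $\pi(u)-\pi(w)=\ell_{F'}(wu)$.

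An arc of $Q'$ carries $j\ge1$ units in $F'$. Its length under $\ell_{F'}$ is $2j+1\le3(2j-1)$, and Step 4 lowers its energy by $2j-1$. Summing along $Q'$ gives $\pi(v)\le3(\ene(F')-\ene(F''))$. Therefore
\[
\ene(F'')\le L_T+\tfrac23\pi(v)-2k\le L_T+\tfrac23\pi(t)-2k=\tfrac13L_T+\tfrac23L_{T+1}-2k .
\]

Finally, comparing $F_{T+1}$ with $(T+1)\chi_P$ and using $T\ge2$,
\[
3k<3\sz{F_{T+1}}\le L_{T+1}\le\big((T+1)^2+2\big)d\le3T^2d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Let $H$ be the output. If the algorithm stops in Step 2, then $T=5k$. Lemma~\ref{l:compare} and $\cp\ge1/k$ give
\begin{equation}\label{eq:early}
\Reff_H(s,t)\le\frac{L_T}{T^2}\le\cp+\frac{9}{100k}\le1.09\,\cp .
\end{equation}
Otherwise, Lemma~\ref{l:energy} and the second bound of Lemma~\ref{l:compare} give
\[
\Reff_H(s,t)\le\frac{\ene(F'')}{T^2}\le\frac98\Big(1+\frac1T\Big)^2\cp\le\frac98\big(1+\sqrt{d/k}\big)^2\cp .
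\]
If $T\ge3$, then $\frac98(1+1/T)^2\le2$. If $T=2$, we use $L_2=6d$ and the first bound $L_3\le9\,\cp+\frac94k$ to get
\[
\ene(F'')\le6\,\cp+2d-\frac k2\le6\,\cp+\frac{2d^2}{k}\le8\,\cp .
\]
Here the second inequality is $(2d-k)^2\ge0$ and the third is~\eqref{eq:lb}. So again $\Reff_H(s,t)\le2\,\cp$. The example in Section~\ref{ss:convex} shows that the constant two is best possible.
\end{proof}

\subsection{The Large Budget Case}\label{ss:large}

An edge of the optimal subgraph costs us the factor $9/8$ only when it carries $4/3$ units. In a flow with $3/4$ of the value it would carry one unit, and there would be no loss. We therefore compute a second candidate with this smaller value. The next lemma adapts the patching argument of~\cite{BBGS11}.

\begin{lemma}[Patching]\label{l:patch}
Let $2\le S\le5k$, and suppose we are given an $S$-flow $F_S$ with $\Psi(F_S)=L_S$ and $\sz{F_S}\le k$. In polynomial time we can find an $(S-1)$-flow $\widehat F$ with $\sz{\widehat F}\le k$ such that $\ene(\widehat F)\le\ene(F)$ for every $S$-flow $F$ with $\sz F\le k$.
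\end{lemma}

\begin{proof}
Call an $S$-flow \emph{$\mu$-optimal} if it minimizes $\Psi_\mu(F)=\ene(F)+\mu\sz F$. For $\mu\in[0,2]$, one can be computed by Fact~\ref{f:ssp}. As a function of $\mu$, the minimum is a lower envelope of lines with integer intercepts and slopes in $\{0,\dots,m\}$. Its breakpoints are thus fractions with denominator at most $m$.

List these fractions in $[0,2]$ in order, and insert the midpoint between every two consecutive ones. Compute an optimal flow for each listed value, taking $F_S$ for $\mu=2$. If the flow for $\mu=0$ has at most $k$ edges, delete one path from it and stop. Otherwise two adjacent values give flows $Y,Z$ with $\sz Y\le k<\sz Z$. A flow that is optimal at a midpoint is optimal at both neighbouring values. So $Y$ and $Z$ are $\mu$-optimal for a common $\mu$.

Decompose $Z-Y$ into unit cycles by Fact~\ref{f:decomp}. Optimal flows are acyclic and so carry at most $S$ units per edge; hence there are at most $2Sm$ cycles. Add them to $Y$ one at a time. Each intermediate flow $W$ lies between $Y$ and $Z$ on every arc, so by convexity
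\[
\Psi_\mu(W)+\Psi_\mu(Y+Z-W)\le\Psi_\mu(Y)+\Psi_\mu(Z).
\]
Both flows on the left are $S$-flows, and hence $W$ is $\mu$-optimal. Passing to two consecutive flows in this sequence, we may assume that $Z-Y$ is a single unit cycle.

The changes of $\Psi_\mu$ on the edges of this cycle sum to zero. Start at a vertex where their running sum is largest. From there all running sums are at most zero. Push one unit along the cycle, edge by edge, until the support has exactly $k$ edges, and call the result $Y'$. For every $S$-flow $F$ with $\sz F\le k$,
\[
\ene(Y')+\mu k=\Psi_\mu(Y')\le\Psi_\mu(Y)\le\ene(F)+\mu k .
\]
We have $\partial Y'=S(\chi_s-\chi_t)+\chi_u-\chi_w$ for some $u,w$. So a decomposition of $Y'$ contains at least $S-1$ paths from $s$ to $t$. Let $\widehat F$ be the sum of $S-1$ of them.
\end{proof}

\begin{lemma}\label{l:numeric}
For all $z\ge0$, we have $\frac45(\psi(z)-2)+\frac{16}{45}\,q(\frac34z)\le\frac{10}9z^2$.
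\end{lemma}

\begin{proof}
For $z\le\frac43$ the left side is $\frac83z-\frac85=\frac{10}9z^2-\frac{10}9(z-\frac65)^2$. For $\frac43\le z\le2$ it is $\frac{16}5z-\frac{104}{45}$, and the claim follows from $(\frac{16}5)^2<4\cdot\frac{10}9\cdot\frac{104}{45}$. For $z\ge2$ it is at most $z^2+\frac15+\frac4{45}\le z^2+\frac49\le\frac{10}9z^2$.
\end{proof}

\begin{theorem}\label{t:large}
There is a deterministic polynomial time algorithm with approximation ratio at most $\frac{10}9(1+6\eps)^2$ whenever $0<\eps\le\frac14$ and $k\ge d/\eps^2$.
\end{theorem}

\begin{proof}
Run the augmenting path algorithm. If it stops in Step 2, we are done by~\eqref{eq:early}. Otherwise $T>1/\eps\ge4$ by Lemma~\ref{l:energy}. Put $S=\lfloor\frac34(T+1)\rfloor$. Then $2\le S\le T$, so Lemma~\ref{l:patch} applies to the computed flow $F_S$. Let $R_1$ and $R_2$ be the $s$-$t$ effective resistances of $\supp(F'')$ and $\supp(\widehat F)$. We return the better subgraph.

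Let $f$ be the unit $s$-$t$ flow of least energy in an optimal subgraph, and let $z_e=(T+1)f_e$. The sums below range over the at most $k$ edges of $\supp(f)$. By Lemma~\ref{l:energy} and Fact~\ref{f:round},
\[
T^2R_1\le L_{T+1}-2k\le\sum_e(\psi(z_e)-2).
\]
Fact~\ref{f:round} applied to $Sf$ gives an $S$-flow on at most $k$ edges. So by Lemma~\ref{l:patch},
\[
(S-1)^2R_2\le\sum_eq(Sf_e)\le\sum_eq(\tfrac34z_e).
\]
Since $S-1\ge\frac34(T-2)$, Lemma~\ref{l:numeric} yields
\[
(T-2)^2\big(\tfrac45R_1+\tfrac15R_2\big)\le\tfrac{10}9\sum_ez_e^2=\tfrac{10}9(T+1)^2\,\opt .
\]
Finally, $(T+1)/(T-2)\le1+6/T\le1+6\eps$.
\end{proof}

\section{Dynamic Programming Algorithm for Small Budgets}\label{s:dp}

This section proves the following exact result.

\begin{theorem}\label{t:exact}
For every integer $T\ge1$, a $T$-flow of minimum energy subject to $\sz F\le k$ can be found deterministically in time $m^{\mathrm{poly}(T)}$.
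\end{theorem}

The remaining algorithmic results follow from it.

\begin{proof}[Proof of Theorems~\ref{t:ptas} and~\ref{t:main}]
Let $f$ be the unit $s$-$t$ flow of least energy in an optimal subgraph. By Fact~\ref{f:round}, some $T$-flow on at most $k$ edges has energy at most $\sum_eq(Tf_e)\le T^2\opt+k/4$. By~\eqref{eq:lb}, the support of the flow in Theorem~\ref{t:exact} therefore has effective resistance at most
\[
\opt+\frac k{4T^2}\le\Big(1+\frac{k^2}{4T^2d^2}\Big)\opt .
\]
Taking $T=\lceil\Lambda/\sqrt\eps\rceil$ proves Theorem~\ref{t:ptas}. For Theorem~\ref{t:main}, use Theorem~\ref{t:large} if $k\ge d/\eps^2$ and Theorem~\ref{t:ptas} otherwise, and rescale $\eps$.
\end{proof}

For the rest of the section, fix an optimal flow $F$ for Theorem~\ref{t:exact}, and let $U$ be the vertex set of its support. Sections~\ref{ss:growth} and~\ref{ss:balls} describe the structure of $F$. The algorithm, in Section~\ref{ss:rec}, does not need to know $F$ or $U$.

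\subsection{Linear Growth of Optimal Solutions}\label{ss:growth}

By optimality, a decomposition of $F$ has no cycles, so it consists of $T$ simple $s$-$t$ paths. Hence the support is connected and has maximum degree at most $2T$. At most $T$ units enter, and at most $T$ units leave, each vertex. Put $a=8T^3$.

\begin{lemma}[Linear Growth]\label{l:growth}
Let $u\in U$. Then $|U\cap B(u,r)|\ge r$ for $0<r\le|U|$, and $|U\cap B(u,r)|\le ar$ for $r\ge1$.
\end{lemma}

\begin{proof}
The lower bound holds because the support is connected.

For the upper bound, let $N$ be the number of support edges with both ends in $B=B(u,r+1)$. Each vertex of $U\cap B(u,r)$ is an end of such an edge, so it suffices to show $N\le4T^3r$.

For each of the $T$ paths that meets $B$, replace the part between its first and last vertex in $B$ by a walk through $u$ of length at most $2(r+1)\le 4r$. Then shorten the result to a simple path. Let $\widetilde F$ be the sum of the resulting $T$ paths, and let $D$ be the set of edges on the inserted walks, so $|D|\le4Tr$. On $D$ we have $\widetilde F_e\le T$. Outside $D$ we have $\widetilde F_e\le F_e$, and $\widetilde F_e=0$ if both ends of $e$ are in $B$. Thus
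\[
\sz{\widetilde F}\le\sz F-N+|D|,\qquad\ene(\widetilde F)\le\ene(F)-N+T^2|D| .
\]
If $N>T^2|D|$, this contradicts the optimality of $F$. So $N\le4T^3r$.
\end{proof}

\subsection{Decomposition by Balls}\label{ss:balls}

A \emph{scale} is a power of two $r$ with $1\le r\le|U|$. For each scale choose a maximal set $N_r\subseteq U$ with pairwise distances greater than $r$. Every vertex of $U$ is within distance $r$ of $N_r$. The balls of radius $r/2$ around the points of $N_r$ are disjoint, so Lemma~\ref{l:growth} gives
\begin{equation}\label{eq:pack}
|N_r\cap B(u,10r)|\le21a\qquad\text{for all }u\in U .
\end{equation}
For the same reason, $|N_r|\le3$ at the largest scale.

List all pairs $(c,r)$ with $c\in N_r$ as $(c_1,r_1),\dots,(c_J,r_J)$, with $r_1\ge\dots\ge r_J$. We will choose real radii $\rho_j\in[r_j,2r_j]$. Let
\[
B_j=B(c_j,\rho_j),\qquad\sigma_j(u)=|\dist(c_j,u)-\rho_j| .
\]
The function $\sigma_j$ measures how close $u$ is to the boundary of $B_j$, and $|\sigma_j(u)-\sigma_j(v)|\le\dist(u,v)$. Put $\beta=90a$. Let $\delta\le\frac12$ be the largest power of two such that
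\[
M:=1+21a\log_2(8/\delta)\quad\text{satisfies}\quad36M\beta\delta\le1 .
\]
Then $M$ is bounded by a polynomial in $T$. We want the radii to satisfy two conditions.
\begin{itemize}
\item[(A)] For each $j$ and each real $0<w\le r_j$, at most $\beta w$ vertices $u\in U$ have $\sigma_j(u)\le w$.
\item[(B)] For $i<j$, no $u\in U$ has both $\sigma_i(u)\le\delta r_j$ and $\sigma_j(u)\le\delta r_j$.
\end{itemize}
Condition (A) makes each boundary thin. Condition (B) prevents boundaries of many different scales from passing near one vertex, as the next lemma shows.

\begin{lemma}\label{l:few}
Suppose the first $j$ radii satisfy (B). Let $r\le r_j$ be a scale and let $u\in U$. Then at most $M$ indices $i\le j$ have $\sigma_i(u)\le8r$.
\end{lemma}

\begin{proof}
By (B), at most one such index has $r_i\ge8r/\delta$. The others belong to the at most $\log_2(8/\delta)$ scales in $[r,8r/\delta)$. They satisfy $\dist(u,c_i)\le2r_i+8r\le10r_i$, so by~\eqref{eq:pack} there are at most $21a$ of them per scale.
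\end{proof}

\begin{lemma}\label{l:radii}
There are radii satisfying (A) and (B).
\end{lemma}

\begin{proof}
We choose the radii in order. Suppose $\rho_1,\dots,\rho_{j-1}$ satisfy both conditions, and write $c=c_j$ and $r=r_j$. Let $W=U\cap B(c,3r)$, so $|W|\le3ar$. For any $\rho_j\in[r,2r]$, all vertices $u\in U$ with $\sigma_j(u)\le r$ lie in $W$. We show that the radii excluded by each condition are covered by intervals of total length at most $r/3$. Some radius in $[r,2r]$ then remains.

For (A) we use the proof of the Hardy--Littlewood maximal inequality. An excluded radius $\rho$ is the centre of an interval $[\rho-w,\rho+w]$, with $0<w\le r$, that contains $\dist(c,u)$ for more than $\beta w$ vertices $u\in W$. By the Vitali covering lemma, there is a disjoint family of these intervals whose fivefold dilations cover all excluded radii. The dilations have total length at most $10|W|/\beta\le r/3$.

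For (B), let $Z$ be the set of $u\in W$ with $\sigma_i(u)\le\delta r$ for some $i<j$. Any such $i$ has $\sigma_i(c)\le4r$, so by Lemma~\ref{l:few} at most $M$ indices $i$ occur. Let $Z'$ be a maximal subset of $Z$ with pairwise distances greater than $2\delta r$. The balls of radius $\delta r$ around the points of $Z'$ are disjoint, and each contains at least $\delta r$ vertices of $U$. Each of these vertices has $\sigma_i\le2\delta r$ for one of the at most $M$ indices. Condition (A) for those indices gives $|Z'|\,\delta r\le M\beta\cdot2\delta r$, that is, $|Z'|\le2M\beta$.

A radius excluded by (B) is within $\delta r$ of $\dist(c,u)$ for some $u\in Z$. It is therefore within $3\delta r$ of $\dist(c,u')$ for some $u'\in Z'$. These intervals have total length at most $12M\beta\delta r\le r/3$.
\end{proof}

Fix such radii. Partition $V$ according to membership in $B_1,\dots,B_j$, and call a part a \emph{$j$-cell} if it meets $U$. The only $0$-cell is $V$.

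\begin{lemma}[Short Descriptions]\label{l:cells}
Every $j$-cell $X$ is an intersection of at most $M+1$ sets of the form $B_i$ or $V\setminus B_i$. At most $2T\beta(M+1)$ edges of $\supp(F)$ have exactly one end in $X$. If $j=J$, at most $2aT$ edges of $\supp(F)$ have both ends in $X$.
\end{lemma}

\begin{proof}
The first claim is clear if $j\le3$. Otherwise $r=r_j$ is not the largest scale. Pick $u\in X\cap U$. It lies in some ball $B_h$ of scale $2r$, and $h<j$. Hence $X\subseteq B_h\subseteq B(u,8r)$. If $\sigma_i(u)>8r$, then $B(u,8r)$ is contained in $B_i$ or disjoint from it. The condition that $B_i$ imposes on $X$ then follows from membership in $B_h$. By Lemma~\ref{l:few}, at most $M$ other conditions remain.

A support edge with exactly one end in $X$ crosses the boundary of one of these $M+1$ balls $B_i$, so its ends have $\sigma_i\le1$. By (A), there are at most $\beta$ such vertices of $U$ per ball, and each meets at most $2T$ support edges.

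A $J$-cell lies in a ball of scale one, whose radius is at most two. So it contains at most $2a$ vertices of $U$, and at most $2aT$ support edges.
\end{proof}

\subsection{Exact Algorithm for a Fixed Flow Value}\label{ss:rec}

We now prove Theorem~\ref{t:exact}. Let $K=2T\beta(M+1)+2$.

\medskip\noindent{\bf Subproblems:}
A \emph{region} is a nonempty intersection of at most $K$ sets, each a ball of $G$ or the complement of one. A \emph{demand} is an integer vector on $V$ with at most $K$ nonzero entries, all in $[-T,T]$. An integral flow $Y$ is \emph{small} if $\sz Y\le K$ and $Y_e\le T$ for all $e$. Since $G$ has at most $n^2$ distinct balls, there are $m^{O(K)}$ regions, demands and small flows. We keep a table entry $D(X,b,\kappa)$ for each region $X$, demand $b$ and integer $0\le\kappa\le k$.

\medskip\noindent{\bf Recurrence:}
In increasing order of $|X|$, set $D(X,b,\kappa)$ to the least of the following values, or to $\infty$ if there is none.
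\begin{enumerate}
\item $\ene(Y)$, where $Y$ is a small flow in the induced subgraph $G[X]$ with $\partial Y=b$ and $\sz Y\le\kappa$.
\item $\ene(Y)+D(X_1,b_1,\kappa_1)+D(X_2,b_2,\kappa_2)$, where the regions $X_1,X_2$ partition $X$, the small flow $Y$ uses only edges between $X_1$ and $X_2$, and
\[
\partial Y+b_1+b_2=b,\qquad\sz Y+\kappa_1+\kappa_2\le\kappa .
\]
\end{enumerate}
This takes time $m^{O(K)}=m^{\mathrm{poly}(T)}$.

\medskip\noindent{\bf Correctness:}
The three terms in the second rule refer to disjoint sets of edges. So, by induction, every finite entry is the energy of an integral flow in $G[X]$ with net outflow $b$ and at most $\kappa$ edges. This flow can be recovered from the table. It remains to show that $D(V,T(\chi_s-\chi_t),k)\le\ene(F)$.

For a cell $X$, let $F[X]$ be the restriction of $F$ to $G[X]$. The vector $\partial F[X]$ has entries in $[-T,T]$. It can be nonzero only at $s$, at $t$, and at the ends in $X$ of support edges leaving $X$. So it is a demand, by Lemma~\ref{l:cells}. We prove by downward induction on $j$ that every $j$-cell satisfies
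\[
D(X,\partial F[X],\kappa)\le\ene(F[X])\qquad\text{whenever }\sz{F[X]}\le\kappa\le k .
\]
For $j=J$, the flow $F[X]$ is small and the first rule applies. Let $j<J$. If $B_{j+1}$ does not split $X$, then $X$ is also a $(j+1)$-cell. Otherwise let $X_1=X\cap B_{j+1}$ and $X_2=X\setminus B_{j+1}$. Both are regions, since $M+2\le K$. Each is either a $(j+1)$-cell, or is disjoint from $U$, in which case we use $D(X_i,0,0)=0$. At least one of them is a cell, so the restriction of $F$ to the edges between them is small by Lemma~\ref{l:cells}. The second rule now gives the claim. The case $j=0$ completes the proof of Theorem~\ref{t:exact}.

\section{Hardness Results}\label{s:hard}

We prove Theorem~\ref{t:apx} in Section~\ref{ss:apx} and Theorem~\ref{t:weighted} in Section~\ref{ss:weighted}.

\subsection{APX-Hardness}\label{ss:apx}

\begin{fact}[See~\cite{CC06}]
There is a constant $\eta>0$ for which the following is NP-hard. Given a graph $\Gamma$ with $p$ edges and maximum degree three, and an integer $\kappa$, distinguish the {\sc Yes}-case, where $\Gamma$ has a vertex cover of size at most $\kappa$, from the {\sc No}-case, where every vertex cover has size at least $\kappa+\eta p$.
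\end{fact}

We start from the usual encoding of vertex cover as a Steiner tree problem. We then attach long paths whose preferred currents are slightly unbalanced, so that it pays to connect the terminals.

\medskip\noindent{\bf Construction:}
Fix a positive integer $N$ with $\eta N^2\ge10$. A \emph{slow} path has length $\ell_P=4N(N+1)$ and target current $g_P=N$. A \emph{fast} path has length $\ell_P=4N^2$ and target current $g_P=N+1$. In both cases $\ell_Pg_P=\Delta:=4N^2(N+1)$.

Take vertices $s,t,z$, the vertices of $\Gamma$, and a vertex $w_e$ for each edge $e$ of $\Gamma$. Add a \emph{short edge} $zu$ for each vertex $u$ of $\Gamma$, and a short edge $uw_e$ whenever $u\in e$. For each $e$, add four \emph{long paths} with new internal vertices:
\[
s\to w_e\text{ (slow)},\qquad w_e\to t\text{ (fast)},\qquad s\to z\text{ (fast)},\qquad z\to t\text{ (slow)}.
\]
The budget is $k=\sum_P\ell_P+p+\kappa$. Put $\Phi=\sum_P\ell_Pg_P^2=2\Delta(2N+1)p$.

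We may assume that a solution $H$ contains each long path entirely or not at all. For an $s$-$t$ flow $F$ in $H$, let $F(P)$ be the signed current along $P$, which is zero if $P$ is absent. Each long path leaves $s$ or enters $t$, so $\sum_P\ell_Pg_PF(P)=2\Delta\,\val(F)$. By Thomson's principle, $4\Delta^2\Ceff_H$ is the maximum of $4\Delta\,\val(F)-\ene(F)$ over $s$-$t$ flows of all values in $H$. Completing the square gives
\begin{equation}\label{eq:loss}
4\Delta^2\Ceff_H=\Phi-\min_F\Big[\sum_P\ell_P(F(P)-g_P)^2+\sum_{e\text{ short}}F_e^2\Big].
\end{equation}

\medskip\noindent{\bf Yes-case:}
Take all long paths, the edges from $z$ to the cover, and one edge from the cover to each $w_e$. These are at most $k$ edges. Send the target current along every long path, and one unit from $z$ to each $w_e$ along short edges. This is an $s$-$t$ flow. As $\Gamma$ has maximum degree three, its energy on short edges is at most $3p+p$. So $4\Delta^2\Ceff_H\ge\Phi-4p$.

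\medskip\noindent{\bf No-case:}
Let $H$ have at most $k$ edges, and let $y$ be the total length of the absent long paths. Then $H$ has at most $p+\kappa+y$ short edges. Consider the components formed by these short edges, and suppose that $j$ of the vertices $w_e$ lie outside the component of $z$. Let $S$ be the set of vertices of $\Gamma$ in the component of $z$. That component has at least $p-j+|S|$ edges. Also $S$ covers all but at most $j$ edges of $\Gamma$, so $|S|+j\ge\kappa+\eta p$. Together these give
\[
y+2j\ge\eta p .
\]

Let $F$ be any $s$-$t$ flow in $H$. Sum the conservation constraints over the components not containing $z$. This shows that the $j$ slow paths entering them carry the same total current as the $j$ fast paths leaving them. The total targets differ by $j$, so $\sum_P(F(P)-g_P)^2\ge j/2$ by Cauchy--Schwarz. Since $\ell_P\ge4N^2$, the first sum in~\eqref{eq:loss} is at least $2N^2j$. The absent paths alone show that it is also at least $N^2y$. Averaging, it is at least $\frac12N^2(y+2j)\ge5p$. So $4\Delta^2\Ceff_H\le\Phi-5p$.

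The ratio $(\Phi-4p)/(\Phi-5p)$ is a constant greater than one, which proves Theorem~\ref{t:apx}.

\subsection{Hardness of the Weighted Problem}\label{ss:weighted}

A Label Cover instance consists of a biregular bipartite graph $(X,Y;E_0)$, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge. A labelling of the vertices satisfies $e=xy$ if $\pi_e$ maps the label of $x$ to the label of $y$.

\begin{fact}[\cite{ALMSS98,Raz98,Fei98}]
For every $\eta>0$ there is an alphabet for which it is NP-hard to distinguish the {\sc Yes}-case, where some labelling satisfies all edges, from the {\sc No}-case, where every labelling satisfies at most $\eta|E_0|$ edges.
\end{fact}

Choose an integer $J$ with $2^J>2\gamma^2$. Then choose an integer $h$, and after it $\eta$, so that
\begin{equation}\label{eq:param}
30/h+72h^2\eta\le2^{-J}/6 .
\end{equation}
Write $c(H)$ for the cost of a subgraph.

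\begin{lemma}\label{l:recursion}
Given a Label Cover instance, we can construct in polynomial time two-terminal networks $G_0,\dots,G_J$, with edge costs at most one, such that:
\begin{enumerate}
\item every subgraph $H$ of $G_j$ has $\Ceff_H\le6$;
\item in the {\sc Yes}-case, some subgraph $H$ of $G_j$ has $c(H)\le1$ and $\Ceff_H\ge1$;
\item in the {\sc No}-case, every subgraph $H$ of $G_j$ has $\Ceff_H\le2^{-j}c(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0$ be one edge of cost one and resistance one. We proceed by induction.

\medskip\noindent{\bf Construction:}
Given $G_{j-1}$, take vertices $s,s',t$, the vertices of $X\cup Y$, and a vertex $(v,i)$ for each $v\in X\cup Y$ and $i\in\Sigma$. Let $\nu_v=1/|X|$ for $v\in X$ and $\nu_v=1/|Y|$ for $v\in Y$. Form a network $G'$ as follows.
\begin{itemize}
\item Join $s$ to $s'$ with cost $1/12$ and resistance zero.
\item Join each $v\in X$ to $s'$, and each $v\in Y$ to $t$, with cost zero and conductance $10\nu_v$.
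\item Join $v$ to each $(v,i)$ by a \emph{label edge} of cost $\nu_v/12$ and resistance zero.
\item For each $e=xy\in E_0$ and $i\in\Sigma$, insert a copy of $G_{j-1}$ with terminals $(x,i)$ and $(y,\pi_e(i))$. Divide its costs and conductances by $|E_0|$.
\end{itemize}
To obtain $G_j$, multiply all costs of $G'$ by $4/5$ and all conductances by $6/5$. The size is polynomial because $J$ is a constant.

The edges of the second type form two disjoint $s$-$t$ cuts of conductance $10$ each. So $\Ceff_{G'}\le5$, which gives the first property.

\medskip\noindent{\bf Yes-case:}
In $G'$, take the edges of the first two types and the label edges of a satisfying labelling. For each $e\in E_0$, take the subgraph given by induction in the copy that joins the two chosen labels. The cost is at most $3/12+1=5/4$. Send $1/|E_0|$ units through each of these copies. By biregularity, $\nu_v$ units pass through $v$, so the energy is at most $\frac1{10}+1+\frac1{10}=\frac65$. Rescaling gives the second property.

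\medskip\noindent{\bf No-case:}
Let $H$ be a subgraph of $G'$ of cost $c$. We may assume it contains $ss'$, so $c\ge1/12$. Call $v\in X\cup Y$ \emph{heavy} if $H$ contains more than $h$ of its label edges, and \emph{light} otherwise. Then $\sum_{v\text{ heavy}}\nu_v\le12c/h$.

Give potential $1$ to $s$, $s'$, the light vertices of $X$, and the labels joined to these light vertices in $H$. Give potential $0$ to $t$, the light vertices of $Y$, and the labels joined to them in $H$. Give potential $1/2$ to the heavy vertices and all other labels. Inside each copy, extend the potential optimally. No zero resistance edge of $H$ has a potential drop. The sum in Fact~\ref{f:dirichlet} has three parts.
\begin{itemize}
\item The edges of the second type contribute $\frac{10}4\sum_{v\text{ heavy}}\nu_v\le30c/h$.
\item The copies with potential drop at most $1/2$ contribute at most $\frac14\cdot2^{-(j-1)}c$, by induction.
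\item A copy with drop $1$ joins two labels selected in $H$ by light vertices. Let each light vertex choose one of its selected labels, if it has any, uniformly and independently. Label the other vertices arbitrarily. Both ends of such a copy are chosen with probability at least $1/h^2$, and then its edge $e$ is satisfied. For different copies with the same $e$, these events are disjoint. So there are at most $h^2\eta|E_0|$ such copies. By the first property they contribute at most $6h^2\eta\le72h^2\eta c$.
\end{itemize}
By~\eqref{eq:param}, $\Ceff_H\le(\frac12+\frac16)2^{-j}c$. Rescaling multiplies the ratio of conductance to cost by $3/2$, which gives the third property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weighted}]
Let $G_J$ have $m$ edges. Replace each edge $e$ by a path of $\lfloor mc_e\rfloor+1$ unit cost edges with total resistance $r_e$, and set $k=2m$. In the {\sc Yes}-case, the subgraph of Lemma~\ref{l:recursion} now has at most $k$ edges and effective resistance at most one. In the {\sc No}-case, consider a subgraph with at most $\gamma k$ edges. The paths that it contains entirely form a subgraph of $G_J$ of cost at most $2\gamma$. So its effective conductance is at most $2^{-J}\cdot2\gamma<1/\gamma$.
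\end{proof}

\section{Concluding Remarks}

We have determined the integrality gap of the convex relaxation, and ruled out a constant factor for the weighted problem unless $\mathrm P=\mathrm{NP}$. The following questions remain open.
\begin{enumerate}
\item We have not determined the best approximation ratio for the unweighted problem. Assuming $\mathrm P\ne\mathrm{NP}$, the threshold lies between $1+\eps_0$ and $10/9$. We do not claim that either bound is tight.
\item The exponent in the running time of Theorem~\ref{t:main} is a large polynomial in $1/\eps$. Can the same ratio be reached in time $f(\eps)\cdot m^{O(1)}$?
\item Our algorithms rely on the integrality of single commodity flows. They do not address the version with many terminal pairs proposed in~\cite{CLSWZ}.
\end{enumerate}

\end{document}
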